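\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator*{\argmax}{argmax}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mopt}{\mathbb{M}_{\mathrm{opt}}}
\newcommand{\cP}{\mathcal{P}}

\title{Optimal matchings under size priority\\ beyond the subcritical regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give i.i.d.\ atomless integrable weights to the edges of a graph and select, among the matchings of maximum size, the heaviest one. Enriquez, Liu, Ménard and Perchet showed that this optimal matching converges locally when the graph converges to a subcritical unimodular Bienaymé-Galton-Watson tree, which for $G(n,c/n)$ means $c<e$. They conjectured that its asymptotic weight is that of the optimal matching of the tree in general.

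We settle this question. First, the tree has a unique optimal matching for every degree law with finite mean, with no further condition on the degrees or the weights. Unless the tree is a line, this matching is a function of the weighted tree. Second, the optimal matchings of $G(n,c/n)$ converge to it for every $c>0$, and so do those of the configuration model for every such degree law. Third, the conjecture is false for arbitrary graph sequences, and we find exactly when it holds: an explicit function of the degree law must have a single maximiser or be constant. In the Poisson case this means $c\le e$.
\end{abstract}

\paragraph{Mathematics Subject Classification:} 05C70, 05C80, 60C05, 60K35.

\tableofcontents

\section{Introduction and main results}

The asymptotic size of a maximum matching is known for sparse Erdős--Rényi graphs since Karp and Sipser~\cite{KS}, and for locally convergent graphs since Bordenave, Lelarge and Salez~\cite{BLS}. Much is also known about the matching of maximum weight when the edges carry i.i.d.\ weights and the size is left free. Following Aldous~\cite{Ald} and Gamarnik, Nowicki and Swirszcz~\cite{GNS}, its local limit on tree-like graphs was identified by Enriquez, Liu, Ménard and Perchet~\cite{ELMP1}. Correlation decay was then proved by Lam and Sen~\cite{LS} and by Kang and Liu~\cite{KL}, and a central limit theorem by Jing, Lam and Sen~\cite{JLS}.

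This paper is about the problem, introduced in~\cite{ELMP2}, in which the size is maximised first and the weight second. We write $M_{\mathrm{opt}}(G)$ for the solution on a finite graph $G$. When $G$ has a perfect matching, it is the perfect matching of maximum weight. The results on free size do not apply to it, because gaining one last edge may require rearranging a positive fraction of the matching.

\subsection{Optimal unimodular matchings}

Throughout, $\pi$ is a law on $\{0,1,2,\dots\}$ with mean $m\in(0,\infty)$ and generating function $\phi$, and $\hat\pi$ is the law with generating function $\hat\phi=\phi'/m$. In the unimodular Bienaymé-Galton-Watson (UBGW) tree $(\T,o)$, the root has offspring law $\pi$ and the other vertices have offspring law $\hat\pi$. Edges carry i.i.d.\ weights $w$ whose law $\omega$ is \emph{atomless with finite mean}.

For a matching $M$, let $M(v)$ be the partner of $v$, with $M(v)=v$ if $v$ is unmatched. The size and the weight of a unimodular matching of $(\T,o,w)$ are
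\[
s(M)=\Pb(M(o)\ne o),\qquad W(M)=\E\Big[\sum_{c\sim o}w(oc)\one_{oc\in M}\Big].
\]
It has \emph{maximum size} if it maximises $s$, and it is \emph{optimal} if it maximises $(s,W)$ in lexicographic order. Set
\[
\psi(x)=\hat\phi(1-x),\qquad f=\psi\circ\psi,\qquad F(x)=\phi(1-x)+\phi(1-\psi(x))+mx\psi(x),\qquad x\in[0,1].
\]
The main theorem of~\cite{ELMP2} gives uniqueness in law of the optimal matching when $f$ has finitely many fixed points and $\omega$ has a density on some interval. Both conditions can be dropped, and the conclusion can be strengthened.

\begin{theorem}\label{th:tree}
For all $\pi$ and $\omega$ as above, there is a unique (in law) optimal unimodular matching $\Mopt$ of $(\T,o,w)$. If $\pi$ is not supported by $\{0,2\}$, then moreover:
\begin{enumerate}[label=(\alph*)]
\item $\Mopt$ is almost surely a measurable function of the weighted tree;
\item for each $\lambda\ge0$ the same is true of the unique maximiser $M^\lambda$ of $\lambda s+W$, and $\Pb(M^\lambda(o)\ne\Mopt(o))\to0$ as $\lambda\to\infty$.
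\end{enumerate}
\end{theorem}

The exception is necessary: on a line, $\Mopt$ is one of the two perfect matchings, chosen by a fair coin. Part (b) removes the assumption on $F$ from \cite[Theorem 1.6]{ELMP2}.

\subsection{Convergence for random graphs}

Let $G_n=(V_n,E_n)$ be finite random graphs, possibly with loops and multiple edges. They have a uniform root $o_n$ and i.i.d.\ weights of law $\omega$. We write $G_n\to\T$ if $(G_n,o_n)$ converges locally in law to $(\T,o)$. The question is whether
\begin{equation}\label{eq:conv}
(G_n,o_n,w,M_{\mathrm{opt}}(G_n))\longrightarrow(\T,o,w,\Mopt)\qquad\text{locally in law.}
\end{equation}
This is proved in \cite[Theorem 1.3]{ELMP2} under a contraction condition which forces $f$ to have a single fixed point. It is conjectured in \cite[Remark 2]{ELMP2} that, without this condition, $G_n$ still has matchings of maximum size whose weight is asymptotically optimal. For uniformly integrable degrees, this is equivalent to~\eqref{eq:conv} by uniqueness of $\Mopt$.

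We prove~\eqref{eq:conv} for every $\pi$ under the following sparsity condition, which is familiar from the work of Janson and Thomason~\cite{JT}.
\begin{itemize}
\item[(S)] For every $\alpha>0$ there is $\eta>0$ such that, with probability tending to $1$, every subgraph $H$ of $G_n$ whose components have at most $\eta|V_n|$ vertices satisfies $|E(H)|\le|V(H)|+\alpha|V_n|$.
\end{itemize}

\begin{theorem}\label{th:random}
If $G_n\to\T$ and \textup{(S)} holds, then \eqref{eq:conv} holds. This applies in particular to:
\begin{enumerate}[label=(\alph*)]
\item the Erdős--Rényi graph $G(n,c/n)$, for every $c>0$;
\item the configuration model on $n$ vertices, whenever the empirical degree law tends to $\pi$ and the mean degree tends to $m$;
\item the same model conditioned to be simple, if the probability of this event stays away from $0$, and hence random regular graphs.
\end{enumerate}
\end{theorem}

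\subsection{Arbitrary sequences of graphs}

Some assumption such as (S) is needed. The next result says exactly when it can be omitted.

\begin{theorem}\label{th:criterion}
For all $\pi$ and $\omega$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The convergence \eqref{eq:conv} holds for every sequence $G_n\to\T$.
\item The function $F$ has a single maximiser on $[0,1]$, or is constant.
\end{enumerate}
If (ii) fails, there are simple bipartite graphs $G_n\to\T$, with uniformly integrable degrees and $2|E_n|/|V_n|\to m$ in probability, such that for every $\omega$
\begin{equation}\label{eq:gap}
\limsup_{n\to\infty}\ \E\Big[\frac{2}{|V_n|}\sum_{e\in M_{\mathrm{opt}}(G_n)}w(e)\Big]<W(\Mopt).
\end{equation}
\end{theorem}

The conjecture therefore fails as stated. The criterion does not involve $\omega$, which answers the question raised in \cite[Remark 5]{ELMP2}.

\begin{remark}
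For the Poisson law, (ii) holds if and only if $c\le e$. Indeed, $f'(x)=c^2ye^{-cy}\le c/e$ with $y=e^{-cx}$, so $f$ has one fixed point when $c\le e$. When $c>e$, the fixed point $x_0$ of $\psi$ has $f'(x_0)=(cx_0)^2>1$. By Section~\ref{sec:boolean}, it does not maximise $F$, and $F$ has maximisers on both sides of it. Thus for $c>e$ the optimal matchings of $G(n,c/n)$ converge to $\Mopt$, while those of some other graphs with the same local limit do not.
\end{remark}

\begin{coro}\label{cor:tv}
Suppose that $\pi$ is not supported by $\{0,2\}$. Whenever \eqref{eq:conv} holds, it holds in total variation on each ball. For the random graphs of Theorem~\ref{th:random}(a)--(c), the total weight of $M_{\mathrm{opt}}(G_n)$ divided by $n$ tends to $W(\Mopt)/2$ in probability.
\end{coro}

\subsection{Outline of the method}

We use the messages of \cite{Ald,GNS,ELMP1} for the weights $\lambda+w$. In~\cite{ELMP2} these are renormalised as $\lambda\to\infty$, and the hypotheses serve to identify the limit. We never take this limit. Instead we show that Aldous's proof of asymptotic essential uniqueness~\cite{Ald}, on which the uniqueness proofs of \cite{ELMP1,ELMP2} also rest, can be made uniform in $\lambda$ by expressing it in quantiles. This gives Theorem~\ref{th:tree}.

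For the complete graph, the limits $n\to\infty$ and $\lambda\to\infty$ are exchanged by completing an almost perfect matching along short augmenting paths; see Wästlund~\cite{Was}. Here we argue on the limit instead. If a limit $M$ of the matchings $M_{\mathrm{opt}}(G_n)$ is not optimal, it differs from $\Mopt$ along infinite paths on which $\Mopt$ gains weight at a linear rate. Using a third matching, built from independent Gaussian weights, we link these paths into a directed graph of average degree larger than $2$. Since $M_{\mathrm{opt}}(G_n)$ has no improving cycle, the copy of this graph in $G_n$ carries a potential. The level sets of the potential cut it into small pieces at a negligible cost, which (S) forbids. This last step is in the spirit of the dichotomy of Chifan and Ioana~\cite{CI} for subrelations of Bernoulli actions.

The counterexamples are layered covers of a given graph, in which a prescribed matching is forced whatever the weights.

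\subsection{Organisation of the paper}

Section~\ref{sec:prelim} collects facts on unimodular trees. Section~\ref{sec:tree} proves Theorem~\ref{th:tree}. Section~\ref{sec:size} relates the messages to the maximisers of $F$. Section~\ref{sec:conv} proves Theorem~\ref{th:random}, the implication (ii)$\Rightarrow$(i) of Theorem~\ref{th:criterion}, and Corollary~\ref{cor:tv}. Section~\ref{sec:counter} builds the counterexamples, and Section~\ref{sec:discussion} discusses related problems.

\section{Unimodular matched trees}\label{sec:prelim}

We follow Aldous and Lyons~\cite{AL}. A random rooted decorated graph is unimodular if it obeys the mass-transport principle. Local limits of uniformly rooted finite graphs are unimodular. The property is preserved by weak limits, by adding i.i.d.\ labels, and by adding decorations that are root-independent measurable functions of the existing ones. Two unimodular decorations of the same tree are jointly unimodular when they are sampled independently given the tree and the decorations they share. (One may first add i.i.d.\ labels to remove automorphisms.) All couplings below are unimodular, so whatever holds almost surely at the root holds at every vertex.

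The laws of unimodular matchings of $(\T,o,w)$ form a compact set. The functions $s$ and $W$ are continuous on it, because $\sum_{c\sim o}|w(oc)|$ is integrable and has a fixed law. Hence optimal matchings exist. We write $s^*$ for the maximum size.

\subsection{Alternating paths}

The components of the symmetric difference $M\triangle M'$ of two matchings are paths. We call a doubly infinite path a \emph{line}.

\begin{lemma}\label{lem:lines}
Consider a unimodular family of disjoint paths in $\T$. Let $B$ be a set of vertices and $\gamma$ an integrable function on the vertices, jointly unimodular with the family.
\begin{enumerate}[label=(\alph*)]
\item Almost surely, each path is finite or is a line, and the trace of $B$ on each line is empty or unbounded in both directions.
\item The expected number of vertices of $B$ within $L$ steps of $o$ on its path is at most $(2L+1)\Pb(o\in B)$.
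\item On each line, the averages of $\gamma$ converge in both directions to the same limit $\bar\gamma$. Moreover $\E[\gamma(o)h(o)]=\E[\bar\gamma(o)h(o)]$ for every bounded jointly unimodular $h$ that is constant on each line and vanishes elsewhere.
\end{enumerate}
\end{lemma}

\begin{proof}
If (a) failed, an end of a path or an extreme point of $B$ could receive unit mass from infinitely many vertices. Part (b) is a direct mass transport. For (c), orient the line of the root at random. Moving the root one step forward preserves the law, and Birkhoff's theorem applies.
\end{proof}

A finite $M$-alternating path is \emph{augmenting} if it joins two distinct unmatched vertices. The \emph{gain} of a path is the weight of its edges outside $M$ minus the weight of its edges in $M$.

\begin{lemma}\label{lem:aug}
A unimodular matching $M$ with no augmenting path has maximum size. If $M'$ also has maximum size, every finite component of $M\triangle M'$ has even length, so that one of its ends is unmatched in $M$.
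\end{lemma}

\begin{proof}
Average the function $\one_{M'(v)\ne v}-\one_{M(v)\ne v}$ over the components of $M\triangle M'$, for an arbitrary $M'$. It vanishes on lines and sums to $0$ on paths of even length. It sums to $-2$ on paths of odd length, since these are not augmenting for $M$.
\end{proof}

\subsection{Stationary messages}\label{sec:messages}

Consider a recursion that gives the \emph{message} on a directed edge $(u,v)$ as a symmetric function of the weights and messages on the edges $(v,c)$ with $c\ne u$. Suppose that it preserves a law $\zeta$ when the number of inputs has law $\hat\pi$. As in \cite{Ald,ELMP1}, place i.i.d.\ messages of law $\zeta$ on the outward edges at depth $r$ and compute the outward messages nearer to the root. These laws are consistent in $r$, so they define all outward messages. The recursion then gives the inward ones.

The result has the \emph{branching property}: given the degree of $o$, the subtrees of its children with their outward messages are i.i.d.\ and independent of the weights at $o$, and the same holds at every generation. Seen from a root edge, it consists of two i.i.d.\ decorated trees joined by an edge. This description is symmetric, so the decorated tree is unimodular by \cite[Proposition 2.2]{AL}. The construction also works for two laws exchanged by the recursion, once one of the two proper colourings of $\T$ has been chosen at random.

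\subsection{Realisable decorations}

Suppose that decorated graphs $G_n$ converge locally in law to a decorated tree. A further decoration $\xi$ of the tree, with finitely many values, is \emph{realisable} if $G_n$ can be given random decorations $\xi_n$, chosen without looking at the root, for which the convergence holds jointly.

\begin{lemma}\label{lem:real}
Measurable functions of the decorated tree and of additional i.i.d.\ labels are realisable. A limit in law of realisable decorations, jointly with the decorated tree, is realisable.
\end{lemma}

\begin{proof}
The second claim is a diagonal argument. An almost surely continuous function of a finite ball is realised by applying the same function to $G_n$. Every measurable function with finitely many values is a limit in probability of such functions, which gives the first claim.
\end{proof}

\subsection{Degrees at most two}

Suppose that $\pi$ is supported by $\{0,1,2\}$. Then $\hat\phi$ is affine, and \eqref{eq:Fprime} below shows that condition (ii) of Theorem~\ref{th:criterion} holds. If $\pi(1)>0$, the tree is finite and the three theorems are immediate.

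If $\pi(1)=0$, the tree is a point or a line, and the matchings of maximum size are perfect on the line. Orient the line at random, and let $x_j$ be the conditional probability, given the weights, that the $j$-th edge belongs to such a matching. Then $x_j+x_{j+1}=1$. So $x_0$ is invariant under the shift by two steps, and by ergodicity it is a constant, equal to $1/2$. There is thus a single law of maximum size. Any limit of the matchings $M_{\mathrm{opt}}(G_n)$ has no augmenting path, so it has this law by Lemma~\ref{lem:aug}.

\medskip
\emph{From now on we assume that $\pi(\{3,4,\dots\})>0$.} Then $\hat\phi'$ is positive and strictly increasing on $(0,1)$.

\section{The optimal matching on UBGW trees}\label{sec:tree}

\subsection{The penalised problem and its dual}

Fix $\lambda\ge0$ and consider the recursion
\begin{equation}\label{eq:rec}
Z(u,v)=\max\Big(0,\max_{c\sim v,\,c\ne u}X(v,c)\Big),\qquad X(v,c)=\lambda+w(vc)-Z(v,c).
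\end{equation}
On laws on $[0,\infty)$ it acts continuously, and its images are stochastically dominated by the image of $\delta_0$. By the Schauder--Tychonoff theorem it has a fixed point. We choose one and build the messages as in Section~\ref{sec:messages}.

Given the degree of $o$, the variables $X(o,c)$ are i.i.d. Their distribution function $\Phi$ is continuous because $\omega$ is atomless. So at each vertex they are distinct and nonzero. The \emph{options} of $v$ are its neighbours and $v$ itself, and we set $X(v,v)=0$. Let $a_v\ge b_v$ be the two largest terms of the list $0,0,(X(v,c))_{c\sim v}$. They are integrable, since $a_v\le\sum_{c\sim v}(\lambda+w(vc))^+$.

The best option of $u$ is the neighbour $v$ if and only if $\lambda+w(uv)>Z(u,v)+Z(v,u)$. This condition is symmetric, so giving each vertex its best option defines a matching $M^\lambda$. Define the slack of an edge by
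\[
\sigma(uv)=\tfrac12(a_u+b_u)+\tfrac12(a_v+b_v)-\lambda-w(uv).
\]
If $uv\in M^\lambda$, then $X(u,v)=a_u$ and $Z(u,v)=b_v$. Hence
\begin{equation}\label{eq:matched}
a_u+b_v=a_v+b_u=\lambda+w(uv)\qquad\text{and}\qquad\sigma(uv)=0.
\end{equation}
If $uv\notin M^\lambda$, then $Z(u,v)=a_v$ and $X(u,v)\le b_u$. Hence
\begin{equation}\label{eq:unmatched}
\sigma(uv)=\tfrac12\big(b_u-X(u,v)\big)+\tfrac12\big(b_v-X(v,u)\big)\ge0.
\end{equation}
Thus $(a_v+b_v)/2$ solves the dual linear program; see \cite{BBCZ} for this link on finite graphs. For a unimodular matching $M$, put
\[
\Delta_\lambda(M)=\lambda s(M^\lambda)+W(M^\lambda)-\lambda s(M)-W(M).
\]
Define the \emph{loss} $\ell_v$ to be $a_v+b_v$ if $M(v)=v$, and $(b_v-X(v,M(v)))^+$ otherwise.

\begin{lemma}\label{lem:dual}
In any coupling of $M$ with the messages,
\[
\Delta_\lambda(M)=\E\big[(a_o+b_o)\one_{M(o)=o}\big]+\E\Big[\sum_{c\sim o}\sigma(oc)\one_{oc\in M}\Big]=\E[\ell_o]\ge0.
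\]
\end{lemma}

\begin{proof}
By the definition of $\sigma$ and mass transport along the edges of $M$,
\[
\lambda s(M)+W(M)=\E\big[(a_o+b_o)\one_{M(o)\ne o}\big]-\E\Big[\sum_{c\sim o}\sigma(oc)\one_{oc\in M}\Big].
\]
For $M^\lambda$ the right side is $\E[a_o+b_o]$. This gives the first equality. The second follows from \eqref{eq:matched}, \eqref{eq:unmatched} and the same mass transport.
\end{proof}

\subsection{Tight paths are short}

An edge $uv$ is \emph{tight} if $X(u,v)\ge b_u$ and $X(v,u)\ge b_v$. A vertex has at most two tight edges. When it has two, they lead to its two best options, and one of them is in $M^\lambda$. So the tight edges form disjoint $M^\lambda$-alternating paths.

\begin{lemma}\label{lem:tight}
There is a sequence $\theta(L)\to0$, depending only on $\pi$, such that for all $\lambda$ and $\omega$ the probability that a path of $L$ tight edges starts at $o$ is at most $\theta(L)$.
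\end{lemma}

\begin{proof}
Fix $\eta\in(0,1)$ and $L\ge8$. Call $v$ \emph{narrow} if two of its options have values of $\Phi(X(v,\cdot))$ within $\eta$ of each other. The variables $\Phi(X(o,c))$, $c\sim o$, are i.i.d.\ uniform. Hence
\[
\Pb(o\text{ is narrow})\le\eps_1(\eta):=\E\big[\min\big(1,\eta\deg(o)(\deg(o)+1)\big)\big],
\]
and $\eps_1(\eta)\to0$ as $\eta\to0$. By Lemma~\ref{lem:lines}(b) and Markov's inequality, the probability that a tight path $(u_0=o,u_1,\dots,u_L)$ contains at least $L/8$ narrow vertices is at most $24\eps_1(\eta)$. If it contains fewer, then for at least $L/4$ indices $1\le j<L$ the edge $u_ju_{j+1}$ is in $M^\lambda$ and $u_j$ is not narrow. For these indices,
\begin{equation}\label{eq:wide}
\Phi(X(u_j,u_{j-1}))\le\Phi(X(u_j,u_{j+1}))-\eta .
\end{equation}

We bound the probability of this second case for a given child $u_1$ of the root. Define a ray by letting $u_{j+1}$ be the child of $u_j$ that maximises $X(u_j,\cdot)$, as long as this maximum is positive. A tight path starting with $u_0u_1$ must follow this ray. Let $\mathcal G$ be generated by the degree of $o$, the weights at $o$, the decorated subtrees of the other children of $o$, and the pairs $(w(u_ju_{j+1}),Z(u_j,u_{j+1}))$ for $1\le j<L$. We work on the event that the ray reaches $u_L$. The variables
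\[
x_j=X(u_j,u_{j+1}),\qquad x'_1=X(u_1,u_0),\qquad x'_{j+1}=\lambda+w(u_ju_{j+1})-x'_j
\]
are $\mathcal G$-measurable. If the path is tight, then \eqref{eq:rec} gives $X(u_j,u_{j-1})=x'_j$ by induction, and every child $c\ne u_{j+1}$ of $u_j$ has $X(u_j,c)<x'_j$.

For a sample of law $\Phi$ whose size has law $\hat\pi$, the probability that the maximum lies in $dx$ and that all other terms are below $x'\le x$ is $\hat\phi'(\Phi(x'))\,d\Phi(x)$. Given the value of the maximum, the other terms are independent of the weight and subtree of the child that attains it. Applying this at $u_1,u_2,\dots$ in turn shows that the families $(X(u_j,c))_{c\ne u_{j\pm1}}$ are independent given $\mathcal G$. It also shows that, when $x'_j\le x_j$, the $j$-th family lies below $x'_j$ with conditional probability $\hat\phi'(\Phi(x'_j))/\hat\phi'(\Phi(x_j))$. When $\Phi(x'_j)\le\Phi(x_j)-\eta$, as in \eqref{eq:wide}, this ratio is at most
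\[
\kappa(\eta):=\sup_{\eta\le t<1}\frac{\hat\phi'(t-\eta)}{\hat\phi'(t)}<1 .
\]
Summing over $u_1$, we may take $\theta(L)=\inf_\eta\big(24\eps_1(\eta)+m\kappa(\eta)^{L/4}\big)$.
\end{proof}

\subsection{Uniform stability and proof of Theorem~\ref{th:tree}}

\begin{prop}\label{prop:stab}
There is a nondecreasing function $\Psi$, depending on $\pi$ and $\omega$ but not on $\lambda$, such that $\Psi(x)\to0$ as $x\to0$ and, in any coupling,
\[
\Pb\big(M(o)\ne M^\lambda(o)\big)\le\Psi(\Delta_\lambda(M)).
\]
\end{prop}

\begin{proof}
Let $\eps_2(r)$ be the supremum over $\lambda$ of the probability that two options of $o$ have values $X(o,\cdot)$ within $r$ of each other. Each $X(o,c)$ is the sum of $w(oc)$ and an independent variable, and $\sup_t\omega([t-r,t+r])\to0$. So $\eps_2(r)\to0$ as $r\to0$. A positive loss is at least the difference between the values of two options. By Lemma~\ref{lem:dual},
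\[
\Pb(\ell_o>0)\le\eps_2(r)+\Delta_\lambda(M)/r.
\]

Let $v$ satisfy $M(v)\ne M^\lambda(v)$ and $\ell_v=0$. It is matched in $M$, since otherwise $\ell_v\ge a_v>0$. It is matched in $M^\lambda$, since otherwise $X(v,M(v))<0=b_v$. So $v$ has degree two in $M\triangle M^\lambda$, and both of its neighbours there have $X(v,\cdot)\ge b_v$.

Consequently, if $M(o)\ne M^\lambda(o)$, either a vertex of positive loss lies within $L$ steps of $o$ in $M\triangle M^\lambda$, or a path of $L$ tight edges starts at $o$. By Lemmas~\ref{lem:lines}(b) and~\ref{lem:tight}, we may take
\[
\Psi(x)=\inf_{L,r}\big\{\theta(L)+(2L+1)(\eps_2(r)+x/r)\big\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tree}]
By Lemma~\ref{lem:dual}, $M^\lambda$ maximises $\lambda s+W$. Any maximiser has $\Delta_\lambda=0$, so it equals $M^\lambda$ in every coupling. Applying this to a conditionally independent copy given $(\T,w)$ shows that $M^\lambda$ is a function of $(\T,w)$.

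Let $M$ be optimal. Since $W$ is bounded over all matchings, $s(M^\lambda)\to s^*$ as $\lambda\to\infty$. Every limit point of $M^\lambda$ thus has maximum size, and $\limsup W(M^\lambda)\le W(M)$. Therefore
\[
0\le\Delta_\lambda(M)\le W(M^\lambda)-W(M),\qquad\text{and so}\qquad\Delta_\lambda(M)\to0.
\]
By Proposition~\ref{prop:stab}, $M^\lambda\to M$ in probability. Hence every optimal matching is the same function of $(\T,w)$.
\end{proof}

\section{Matchings of maximum size}\label{sec:size}

\subsection{Boolean messages}\label{sec:boolean}

On $(0,1)$ we have
\begin{equation}\label{eq:Fprime}
F'(x)=m\,\hat\phi'(1-x)\,\big(f(x)-x\big).
\end{equation}
As $f(0)\ge0$ and $f(1)\le1$, every maximiser $p$ of $F$ on $[0,1]$ is a fixed point of $f$. If $0<p<1$, it satisfies $f'(p)\le1$. Fixed points satisfy $F(\psi(p))=F(p)$, so $\psi$ is a decreasing involution of $\argmax F$.

Let $p$ be a fixed point of $f$. Colour the vertices \emph{even} and \emph{odd}, using one of the two proper colourings at random. Put $p_u=p$ for even $u$ and $p_u=\psi(p)$ for odd $u$. A \emph{$p$-system} is the family of messages $i(u,v)\in\{0,1\}$ of Section~\ref{sec:messages} for the recursion
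\begin{equation}\label{eq:bool}
i(u,v)=1\iff i(v,c)=0\text{ for all }c\sim v,\ c\ne u,
\end{equation}
in which $i(u,v)$ is Bernoulli with parameter $p_u$. This is the recursion of leaf removal~\cite{KS} and of the normal game on a tree~\cite{HM}. We say that $v$ is \emph{available} to $u$ if $i(u,v)=1$. Let $n_v$ be the number of neighbours available to $v$, and let $y_v=\frac12\min(2,n_v)$.

\begin{lemma}\label{lem:cover}
Every edge has $y_u+y_v\ge1$. Every unimodular matching $M$ has $s(M)\le2-F(p)$. In any coupling, equality holds if and only if $M$ \emph{fits} the system, meaning that $y_v=0$ at unmatched vertices and $y_u+y_v=1$ on the edges of $M$.
\end{lemma}

\begin{proof}
If $i(u,v)=i(v,u)=1$, then $n_u=n_v=1$. If $i(u,v)=1$ and $i(v,u)=0$, then $n_u\ge2$ and $n_v=0$. If both messages vanish, then $n_u,n_v\ge1$. This proves the first claim. With $p'=\psi(p)$, we have $\phi'(1-p)=mp'$ and $\phi'(1-p')=mp$, so
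\[
2\E[y_o]=\frac12\sum_{t\in\{p,p'\}}\big(2-2\phi(1-t)-t\phi'(1-t)\big)=2-F(p).
\]
Finally, by mass transport,
\[
s(M)\le\E\Big[\sum_{c\sim o}(y_o+y_c)\one_{oc\in M}\Big]=2\E[y_o\one_{M(o)\ne o}]\le2\E[y_o].\qedhere
\]
\end{proof}

\subsection{From real to Boolean messages}

We now introduce auxiliary i.i.d.\ standard Gaussian weights $g$. Given $\T$, they are independent of $w$ and of the matchings under study. Let $M''$ be the optimal matching for $g$, and fix a sequence $\lambda_k\to\infty$.

\emph{From now on, $Z$, $X$, $a$, $b$, $\sigma$, $\Phi$ and tight edges refer to the weights $g$ and the parameter $\lambda_k$.} These messages are sampled independently of everything else given $(\T,g)$. We write $M_k$ for the corresponding matching and $X_k$ for a variable with the law of $X(o,c)$. By Theorem~\ref{th:tree}, $M_k\to M''$ in probability.

A sequence $(t_k)$ is \emph{separating} if
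\[
t_k\to\infty,\qquad\lambda_k-t_k\to\infty,\qquad\Pb(|X_k-t_k|\le K)\to0\quad\text{for every }K.
\]
Any intervals $J_k\subset[0,\lambda_k]$ whose lengths tend to infinity contain a separating sequence. Indeed, cut $J_k$ into $\lfloor|J_k|^{1/2}\rfloor$ equal parts and take the midpoint of a part of least probability.

Given a separating sequence and an independent random colouring, put $\tau_u=t_k$ for even $u$ and $\tau_u=\lambda_k-t_k$ for odd $u$. Define
\[
i_k(u,v)=\one_{X(u,v)>\tau_u}.
\]

\begin{lemma}\label{lem:sep}
If $(t_k)$ is separating, so is $(\lambda_k-t_k)$. Along a subsequence,
\[
\Pb(X_k>t_k)\to p\in\argmax F,\qquad\Pb(X_k>\lambda_k-t_k)\to\psi(p),
\]
and $i_k$ converges in law to a $p$-system. Moreover $s^*=2-\max F$.
\end{lemma}

The last statement is the formula of~\cite{BLS}.

\begin{proof}
If $X(u,v)$ is within $K$ of $\lambda_k-t_k$, then $Z(u,v)$ is within $K+|g(uv)|$ of $t_k$. As $Z(u,v)$ is $0$ or one of the finitely many $X(v,c)$, this has vanishing probability. So $(\lambda_k-t_k)$ is separating.

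Next, $X(u,v)>\tau_u$ means that $Z(u,v)<\tau_v+g(uv)$. Outside an event of vanishing probability, this is equivalent to $Z(u,v)\le\tau_v$. Thus $i_k$ satisfies \eqref{eq:bool} near the root with probability tending to $1$. Given the ball of radius $r$ and the colouring, the outward variables $i_k$ at depth $r$ are independent. Any limit is therefore a $p$-system, where $p$ and $\psi(p)$ are the limits of the two probabilities in the statement.

Take this limit jointly with $M_k$. At level $k$ we have $2y_v=\one_{a_v>\tau_v}+\one_{b_v>\tau_v}$, which vanishes if $v$ is unmatched. On an edge $uv\in M_k$ at the root, \eqref{eq:matched} shows that, with probability tending to $1$, exactly one of $a_u>\tau_u$ and $b_v>\tau_v$ holds. The same is true with $u$ and $v$ exchanged. So $M''$ fits the limiting system, and $s^*=2-F(p)$. Lemma~\ref{lem:cover}, applied to a maximiser of $F$, gives $s^*\le2-\max F$. Hence $p$ is a maximiser.
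\end{proof}

\subsection{Forced edges}

\begin{lemma}\label{lem:forced}
Let $p\in\argmax F$, and let $M$ be a matching of maximum size, coupled in any way with a $p$-system. Almost surely, every vertex with $n_v=1$ is matched by $M$ to its available neighbour.
\end{lemma}

\begin{proof}
Let $Y=\{v:n_v=1\}$. If $p\in\{0,1\}$, then $\hat\phi(0)=0$, the tree has no leaves and $Y$ is empty. So assume $0<p<1$, and put $p'=\psi(p)\in(0,1)$.

If $v\in Y$ and $u$ is available to $v$, then $v$ is available to $u$ and $u\in Y$. So the edges with $i(u,v)=i(v,u)=1$ form a perfect matching $N$ of $Y$. By Lemmas~\ref{lem:cover} and~\ref{lem:sep}, $M$ fits the system, so it also matches $Y$ perfectly to itself. If $M(o)\ne N(o)$, there is therefore an infinite ray $o=u_0,u_1,\dots$ in $Y$ with $u_{2j}u_{2j+1}\in N$ for all $j$.

On this ray, $u_{2j+1}$ is available to its parent, and $u_{2j+3}$ is the only available child of $u_{2j+2}$. Consider the branching process whose individuals are vertices available to their parent. The offspring of an individual are those of its grandchildren that are the only available child of their parent. For an individual with an even parent, the mean number of offspring is
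\[
\frac1p\sum_{d}\hat\pi(d)\,d\,(1-p')^{d-1}\cdot p\,\hat\phi'(1-p)=\hat\phi'(1-p')\,\hat\phi'(1-p)=f'(p)\le1.
\]
The other colour gives the same mean. An individual has no offspring with positive probability, since each of its children may have two available children. So the process dies out almost surely, and the ray does not exist.
\end{proof}

\begin{coro}\label{cor:const}
If $F$ is constant, there is only one unimodular matching of maximum size, and it is a function of the unweighted tree.
\end{coro}

\begin{proof}
Here $\psi$ is an involution of $[0,1]$ and the tree has no leaves. The recursion $R(u,v)=\psi(\min_{c\ne u}R(v,c))$ preserves the uniform law; it is a form of the minimax recursion of Martin and Stasiński~\cite{MS}. For every $p$, the variables $\one_{R(u,v)<p_u}$ form a $p$-system. Apply Lemma~\ref{lem:forced} to all rational $p$, with the colouring independent of $M$ and $R$. It shows that any $M$ of maximum size matches each non-isolated vertex $v$ to the minimiser of $R(v,\cdot)$. So any two such matchings agree in every coupling.
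\end{proof}

In general, a matching of maximum size can deviate from $M_k$ only where the two best options are close.

\begin{lemma}\label{lem:gap}
If $M$ has maximum size, then
\[
\lim_{K\to\infty}\limsup_{k\to\infty}\Pb\big(M(o)\ne M_k(o),\ a_o-b_o>K\big)=0.
\]
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, the events $B_k=\{M(o)\ne M_k(o),\ a_o-b_o>K_k\}$ have probability bounded below, for some $K_k\to\infty$. Choose $\eta$ so small that this remains true when $o$ is also required not to be narrow, in the sense of the proof of Lemma~\ref{lem:tight}. Then $\Phi(a_o)-\Phi(b_o)>\eta$, so the interval $(b_o,a_o)$ contains one of a fixed finite number of quantiles of $X_k$. It then also contains an interval of length $K_k/2$ on one side of that quantile.

Hence there are deterministic intervals $J_k$ of length $K_k/2$ for which $\Pb(B_k,\ J_k\subset(b_o,a_o))$ is bounded below. Since $b_o\ge0$ and $a_o\le\lambda_k+\max_c|g(oc)|$, we may shorten $J_k$ by a bounded amount so that $J_k\subset[0,\lambda_k]$. Choose a separating sequence $t_k\in J_k$. With probability bounded below, $o$ is even, $M_k(o)$ is its only available neighbour for $i_k$, and $M(o)\ne M_k(o)$. Passing to the limit with Lemma~\ref{lem:sep} contradicts Lemma~\ref{lem:forced}.
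\end{proof}

The next lemma is the reason for taking Gaussian weights. Let $\mathcal F_k$ be generated by $(\T,o)$, by $w$ and the matchings independent of $g$, and by the messages $Z(o,c)$ for $c\sim o$. By the branching property, the weights $g(oc)$ are i.i.d.\ Gaussian given $\mathcal F_k$.

\begin{lemma}\label{lem:energy}
Let $\mathcal O$ be a set of options of $o$ determined by $(\T,o)$, $w$ and the matchings independent of $g$. If $M''(o)\notin\mathcal O$ almost surely, then $a_o-\max_{j\in\mathcal O}X(o,j)\to+\infty$ in probability, with $\max\emptyset=-\infty$.
\end{lemma}

\begin{proof}
Put $x_o=0$ and $x_c=\lambda_k-Z(o,c)$ for $c\sim o$. These variables are $\mathcal F_k$-measurable and differ from $X(o,\cdot)$ by at most $\max_c|g(oc)|$. Suppose that $\deg(o)\le d$ and $\max_{j\in\mathcal O}x_j\ge\max_jx_j-K$. Then the best option lies in $\mathcal O$ with conditional probability at least some $\delta(d,K)>0$. But $\Pb(M_k(o)\in\mathcal O)\to0$.
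\end{proof}

\section{Convergence of the finite optimal matchings}\label{sec:conv}

Let $G_n\to\T$ and write $M_n=M_{\mathrm{opt}}(G_n)$. By tightness we may assume that $(G_n,o_n,w,M_n)$ converges to some $(\T,o,w,M)$. We have to show that $M$ is optimal. Write $M'=\Mopt$ for the optimal matching for $w$, and add $g$ and $M''$ as in Section~\ref{sec:size}.

\subsection{Lines of positive drift}

Two properties of $M_n$ pass to the limit $M$. It has no augmenting path, so it has maximum size by Lemma~\ref{lem:aug}. Also,
\begin{equation}\label{eq:local}
\text{no finite alternating path of even length starting at an unmatched vertex has positive gain.}
\end{equation}
Let $\gamma(v)$ be the weight of the $M'$-edge at $v$ minus that of the $M$-edge at $v$, a missing edge counting as $0$. Let $\cP_+$ be the set of lines of $M\triangle M'$ on which $\bar\gamma>0$. We write $o\in\cP_+$ when $o$ lies on such a line.

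The sum of $\gamma$ over a segment of a line is twice the gain of the segment, up to weights at its two ends. At distance $L$ these weights are $o(L)$, by Lemma~\ref{lem:lines}(c). So along a line of $\cP_+$, the gain from any vertex tends to $+\infty$ in both directions.

\begin{lemma}\label{lem:drift}
\begin{enumerate}[label=(\alph*)]
\item If $\Pb(o\in\cP_+)=0$, then $M$ is optimal.
\item No finite component of $M\triangle M''$ meets a line of $\cP_+$.
\item On the event $\{o\in\cP_+\}$, as $k\to\infty$, $a_o\to\infty$ in probability and $a_o-b_o$ is bounded in probability.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $W(M')-W(M)=\E[\gamma(o)]$. The finite components of $M\triangle M'$ contribute at most $0$, by Lemma~\ref{lem:aug} and~\eqref{eq:local}. The lines contribute at most $0$ by Lemma~\ref{lem:lines}(c).

(b) By Lemma~\ref{lem:aug}, a finite component has an end that is unmatched in $M$. Suppose it meets $P\in\cP_+$, and follow it from this end to its first vertex $v$ on $P$. It enters $v$ by an edge outside $M$, because $M(v)\in P$. Continue along $P$ through $M(v)$ and stop far away, just after an edge of $M$. The resulting path contradicts~\eqref{eq:local}.

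(c) By (b) and Lemma~\ref{lem:lines}(a), $M''$ covers the lines of $\cP_+$. Lemma~\ref{lem:energy}, with $\mathcal O=\{o\}$ on $\{o\in\cP_+\}$ and $\mathcal O=\emptyset$ elsewhere, gives the first claim. For the second, $M_k(o)$ differs from $M(o)$ or from $M'(o)$, so Lemma~\ref{lem:gap} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:criterion}, (ii)$\Rightarrow$(i)]
If $F$ is constant, then $M=M'$ by Corollary~\ref{cor:const}. Suppose that $F$ has a single maximiser. We claim that
\begin{equation}\label{eq:middle}
\lim_{K\to\infty}\limsup_{k\to\infty}\Pb(K<X_k<\lambda_k-K)=0.
\end{equation}
Otherwise, along a subsequence, this probability stays bounded below for some $K=K_k\to\infty$. A separating sequence $t_k\in[0,K_k]$ then gives two maximisers $p>\psi(p)$, by Lemma~\ref{lem:sep}.

By \eqref{eq:middle} and Lemma~\ref{lem:drift}(c), both $\lambda_k-a_o$ and $\lambda_k-b_o$ are bounded above in probability on $\{o\in\cP_+\}$. The same holds at $M(o)$. So on this event the slack of the $M$-edge at $o$ tends to infinity in probability. On the other hand, $s(M)\ge s(M_k)$, so Lemma~\ref{lem:dual} for the weights $g$ gives
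\[
\E\Big[\sum_{c\sim o}\sigma(oc)\one_{oc\in M}\Big]\le2\,\E\Big[\sum_{c\sim o}|g(oc)|\Big]<\infty .
\]
Hence $\Pb(o\in\cP_+)=0$, and $M$ is optimal.
\end{proof}

\subsection{Linking the lines}

We return to a general $\pi$, and assume in this subsection and the next that $\Pb(o\in\cP_+)>0$. A \emph{transversal} is a line $Q$ of $M\triangle M''$ that meets some $P\in\cP_+$ with $P\ne Q$. Let $\cP$ be the set of lines of $\cP_+$ that meet a transversal, and let $U$ be the set of their vertices.

\begin{lemma}\label{lem:trans}
We have $\Pb(o\in U)>0$.
\end{lemma}

\begin{proof}
Suppose not, and let $v$ lie on $P\in\cP_+$. By Lemma~\ref{lem:drift}(b), either $M''(v)=M(v)$ or the component of $v$ in $M\triangle M''$ is $P$ itself. In both cases $M''(v)\in\{M(v),M'(v)\}$. By Lemma~\ref{lem:energy}, on $\{o\in\cP_+\}$ all the other options $j$ of $o$ satisfy $a_o-X(o,j)\to\infty$ in probability.

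Since $a_o-b_o$ is bounded in probability there, $M(o)$ and $M'(o)$ are the two best options of $o$, outside an event of vanishing probability. By Lemma~\ref{lem:lines}(b), the same is true at all vertices within $L$ steps of $o$ on its line. These steps are then tight edges. Lemma~\ref{lem:tight} gives $\Pb(o\in\cP_+)\le\theta(L)$ for every $L$, a contradiction.
\end{proof}

Let a transversal $Q$ meet $P\in\cP$. Since $\T$ is a tree, $P\cap Q$ is a path. It is not all of $P$, and it is not a ray by Lemma~\ref{lem:lines}(a). So it is a finite path, whose first and last edges are in $M$. We call it a \emph{crossing}. By Lemma~\ref{lem:lines}(a) again, $Q$ has infinitely many crossings in both directions.

We call the subpaths of transversals between consecutive crossings \emph{connectors}. They are disjoint $M$-alternating paths, which begin and end with an edge outside $M$ and meet $U$ only at their ends. Since $\T$ has no cycle, the connectors attached to a line $P\in\cP$ lead to distinct lines of $\cP$, all different from $P$.

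Give alternating signs $\pm$ to the vertices of each line of $\cP$, using an independent fair coin for each line. A connector is \emph{open} if its ends have opposite signs. In that case we extend the signs alternately along it, which is possible as its length is odd. All other vertices have no sign. Orient the edges with opposite signs by the rule
\begin{equation}\label{eq:orient}
\text{edges of the matching go from $-$ to $+$, and other edges go from $+$ to $-$.}
\end{equation}
The lines of $\cP$ and the open connectors become directed paths. Let $\chi(v)=1$ if an open connector ends at $v$, let $\chi(v)=-1$ if one starts at $v$, and let $\chi(v)=0$ otherwise.

The two ends of a crossing have opposite signs. So each crossing on $P$ offers one connector that would enter $P$ and one that would leave it. Given the signs on $P$, all these connectors are open independently with probability $1/2$. By the law of large numbers,
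\begin{equation}\label{eq:balance}
\bar\chi=0\qquad\text{on every line of }\cP .
\end{equation}

Choose $K$ such that
\[
c_0:=\tfrac12\,\Pb(o\text{ is an end of an open connector with at most $K$ edges})>0 .
\]
Let $\Gamma$ be the union of these connectors and of the lines of $\cP$. Its degrees are $2$ or $3$, each of its vertices is within $K$ steps of $U$ in $\Gamma$, and
\begin{equation}\label{eq:excess}
\E\Big[\Big(\tfrac12\deg_\Gamma(o)-1\Big)\one_{o\in\Gamma}\Big]=c_0 .
\end{equation}

\subsection{The potential and proof of Theorem~\ref{th:random}}

The decoration made of $\cP$, $U$, the signs, the open connectors and $\Gamma$ is realisable. Indeed, cut each edge of the lines with probability $\eps$, and toss one coin for each finite piece instead of one for each line. The resulting decoration is a function of $(\T,w,M)$ and of i.i.d.\ labels, and it converges to ours as $\eps\to0$. So Lemma~\ref{lem:real} provides a set $U_n\subset V_n$, signs and a subgraph $\Gamma_n$ of $G_n$, together with the remaining marks, that converge jointly with $(w,M_n)$.

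Orient the edges of $G_n$ with opposite signs by~\eqref{eq:orient}. A directed cycle is then an $M_n$-alternating cycle. Switching along it preserves the size of $M_n$, so its gain is at most $0$. Let $h_n(v)$ be the largest gain of a directed walk ending at $v$, the empty walk included. This is finite, and every directed path from $u$ to $v$ satisfies
\begin{equation}\label{eq:potential}
h_n(v)\ge h_n(u)+\text{gain of the path}.
\end{equation}
Define
\[
q_n(v)=\frac{\#\{u\in U_n:h_n(u)\le h_n(v)\}}{|V_n|},\qquad\rho_n=\max_{t\in\mathbb R}\frac{\#\{u\in U_n:h_n(u)\in[t,t+1]\}}{|V_n|}.
\]
Let $I_n$ be a set attaining the maximum in $\rho_n$. Along a subsequence, $q_n$ and $I_n$ converge jointly with all the other decorations to a function $q$ with values in $[0,1]$ and a set $I\subset U$.

\begin{lemma}\label{lem:q}
We have $\rho_n\to0$ in probability, and $q$ is constant on each component of $\Gamma$.
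\end{lemma}

\begin{proof}
By \eqref{eq:potential}, a directed path between two points of $I_n$ has gain at most $1$. The same is then true for $I$. The gain tends to infinity along each line of $\cP$, so only finitely many points of $I$ follow a given one on its line. By Lemma~\ref{lem:lines}(a), $I$ is empty. Hence $\E[\rho_n]=\Pb(o_n\in I_n)\to0$.

For a directed edge from $u$ to $v$, \eqref{eq:potential} gives $q_n(v)\ge q_n(u)-(|w(uv)|+1)\rho_n$. So $q$ is nondecreasing along directed edges. Lemma~\ref{lem:lines}(a), applied to the sets $\{q<r\}$ with $r$ rational, shows that $q$ is constant on each line of $\cP$. By Lemma~\ref{lem:lines}(c) and~\eqref{eq:balance}, we get $\E[q(o)\chi(o)]=0$.

By mass transport, $\E[q(o)\chi(o)]$ is also the expected increase of $q$ along the open connector that starts at $o$, counted as $0$ if there is none. This increase is nonnegative, so it vanishes almost surely. Hence $q$ is also constant on open connectors.
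\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:random}]
Assume (S) and suppose that $M$ is not optimal. Then $\Pb(o\in\cP_+)>0$ by Lemma~\ref{lem:drift}(a), and the construction above applies. Let $\eta$ be given by (S) for $\alpha=c_0/2$. Cut $[0,1]$ into finitely many intervals of length at most $3^{-K-2}\eta$, at points that are not atoms of $q(o)$.

Remove from $\Gamma_n$ the vertices of degree larger than $3$, and the edges whose ends have values of $q_n$ in different intervals. Then remove the vertices that are not within $K$ steps of $U_n$ in what remains. Call the result $H_n$. By Lemma~\ref{lem:q}, the root and its edges are affected with vanishing probability. So \eqref{eq:excess} gives
\begin{equation}\label{eq:excessn}
\E\left[\frac{|E(H_n)|-|V(H_n)|}{|V_n|}\right]\longrightarrow c_0 .
\end{equation}

On a component of $H_n$, the function $q_n$ stays in one interval. By the definition of $q_n$, the component has at most $(3^{-K-2}\eta+\rho_n)|V_n|$ vertices in $U_n$, and at most $3^{K+1}$ times as many in total. With probability tending to $1$, all components thus have at most $\eta|V_n|$ vertices. By (S), the ratio in \eqref{eq:excessn} is then at most $c_0/2$. As it never exceeds $1/2$, this contradicts~\eqref{eq:excessn}. Hence every subsequential limit $M$ is optimal, and \eqref{eq:conv} follows from Theorem~\ref{th:tree}.

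\medskip
It remains to treat the examples. Their local convergence is classical and holds in probability~\cite{vdH}. We check (S) by the usual first moment bound, for $\alpha\in(0,1)$.

In the configuration model the degrees are uniformly integrable. So there is $d$ such that at most $\alpha n/2$ edges meet a vertex of degree larger than $d$, for large $n$. We discard these vertices. In $G(n,c/n)$ we discard nothing. Let $S$ be a set of $r\le\eta n$ remaining vertices, and let $j=\lceil(1+\alpha/2)r\rceil$. In both models, for $\eta$ small, $S$ spans at least $j$ edges with probability at most
\[
\frac{(C_1r^2/n)^j}{j!}\le\Big(\frac{eC_1r}{n}\Big)^{(1+\alpha/2)r},
\]
where $C_1$ depends only on $c$, or on $d$ and $m$. The expected number of such sets $S$ is therefore at most $\sum_{1\le r\le\eta n}\big(C_2(r/n)^{\alpha/2}\big)^r$, with $C_2$ independent of $\eta$. This tends to $0$ if $C_2\eta^{\alpha/2}\le1/2$. Summing over the components of $H$ and adding the discarded edges gives (S). Finally, (S) and local convergence in probability survive conditioning on events whose probability stays away from $0$.
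\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tv}]
Fix $\eps>0$. By Theorem~\ref{th:tree}(a), some almost surely continuous function of a finite weighted ball predicts $\Mopt(o)$ with error probability less than $\eps$. By \eqref{eq:conv}, it predicts $M_n(o_n)$ with error probability less than $\eps$ for large $n$. By mass transport, it fails somewhere within distance $r$ of $o_n$ with probability at most
\[
N\eps+\Pb(\text{the ball of radius $2r$ has more than $N$ vertices}),
\]
for every $N$. The weighted balls converge in total variation, since the unweighted ones take countably many values and the weights have the same law. This proves the first claim.

For the random graphs of Theorem~\ref{th:random}, the variables $\sum_{c\sim o_n}|w(o_nc)|$ are uniformly integrable. So the normalised weight of $M_n$ is approximated in $L^1$ by the vertex average of a bounded local function. Such averages converge in probability to their mean on $\T$.
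\end{proof}

\section{Counterexamples}\label{sec:counter}

In this section we assume that condition (ii) of Theorem~\ref{th:criterion} fails. Since $F$ is analytic on $(0,1)$, the set $\argmax F$ is then not an interval. Let $p^-<p^+$ be its extreme points, so that $\psi(p^+)=p^-$. Fix $p_0\in(p^-,p^+)$ outside $\argmax F$.

\subsection{A part of the tree where the weights matter}

A partition $(D,A,C)$ of the vertices of a matched graph is \emph{admissible} if:
\begin{itemize}
\item all neighbours of a vertex of $D$ are in $A$;
\item each vertex of $A$ is matched to a vertex of $D$;
\item each vertex of $C$ is matched to a vertex of $C$.
\end{itemize}
This is the pattern of the Gallai--Edmonds decomposition of a bipartite graph~\cite{LP}. In $(\T,M'')$, let $D$ be the set of vertices reached from an unmatched vertex by an alternating path of even length, possibly zero. Let $A$ be the set of their neighbours, and let $C$ be the rest.

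\begin{prop}\label{prop:flex}
The partition $(D,A,C)$ is admissible for $M''$. For every $\omega$,
\[
\Pb\big(o\in C,\ M''(o)\ne\Mopt(o)\big)>0 .
\]
\end{prop}

\begin{proof}
\emph{Step 1: a separating sequence with $p=p^+$.} Let $B$ be the event that $\Pb(M''(o)=o\mid\T,o)>0$. Take a $p^+$-system that is independent of $g$ given $\T$. Since $M''$ fits it, $n_o=0$ almost surely on $B$. Conditioning on $o$ being even gives $\Pb(B)\le\phi(1-p^+)$. By Lemma~\ref{lem:energy}, $a_o\to\infty$ in probability outside $B$. So for every $K\ge0$,
\[
\limsup_k\phi\big(\Pb(X_k\le K)\big)=\limsup_k\Pb(a_o\le K)\le\phi(1-p^+).
\]
We can therefore find $K_k\to\infty$ with $K_k\le\lambda_k/2$ and $\liminf\Pb(X_k>K_k)\ge p^+$. Choose a separating sequence $t_k\in[0,K_k]$. By Lemma~\ref{lem:sep}, along a subsequence,
\[
\Pb(X_k>t_k)\to p^+,\qquad\Pb(X_k>\lambda_k-t_k)\to p^-.
\]

\emph{Step 2: the partition.} Let $D_k=\{v:a_v<t_k\}$ and $A_k=\{v:b_v>\lambda_k-t_k\}$. These sets are disjoint. Take a subsequential limit $(\tilde D,\tilde A)$, jointly with $w$, $\Mopt$, $M''$ and the system of Lemma~\ref{lem:sep}. An even vertex is in $\tilde D$ if and only if $y_v=0$. An odd vertex is in $\tilde A$ if and only if $y_v=1$.

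The colouring is independent of $(M'',\tilde D,\tilde A)$, and $M''$ fits the system. By Lemma~\ref{lem:cover}, unmatched vertices lie in $\tilde D$, their set of neighbours and more generally all neighbours of $\tilde D$ lie in $\tilde A$, and $\tilde A$ is matched into $\tilde D$. Induction along alternating paths gives $D\subset\tilde D$ and $A\subset\tilde A$. In particular $D$ and $A$ are disjoint and every vertex of $A$ is matched. Its partner is in $D$, by extending or shortening an alternating path. The remaining vertices are matched among themselves, so $(D,A,C)$ is admissible.

\emph{Step 3: competing neighbours.} Choose $r_k$ with $\Pb(X_k>r_k)=p_0$. The sequences $t_k$ and $\lambda_k-t_k$ are separating and $p^-<p_0<p^+$, so
\[
r_k-t_k\to\infty,\qquad\lambda_k-t_k-r_k\to\infty .
\]
By Lemma~\ref{lem:sep}, $(r_k)$ is not separating, because $p_0\notin\argmax F$. So along a subsequence, $X_k$ is within a fixed distance of $r_k$ with probability bounded below. The same then holds for $\lambda_k-Z(o,c)$. Fix $d\ge3$ with $\pi(d)>0$. For some $K$, the $\mathcal F_k$-measurable event
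\[
\big\{\deg(o)=d,\ |\lambda_k-Z(o,c)-r_k|\le K\text{ for all }c\sim o\big\}
\]
has probability bounded below.

On this event, choose a neighbour $c\ne\Mopt(o)$. With a conditional probability that is positive and does not depend on $k$, we have $g(oc)\in[2K+1,2K+2]$ and all other weights $g$ at $o$ lie in $[-1,0]$. For large $k$, this implies $M_k(o)=c$ and $o\notin D_k\cup A_k$. In the limit, with positive probability, $M''(o)\ne\Mopt(o)$ and $o\notin\tilde D\cup\tilde A$, so that $o\in C$.
\end{proof}

\subsection{Layered covers and end of the proof of Theorem~\ref{th:criterion}}

Start from a configuration model as in Theorem~\ref{th:random}(b), with loops and multiple edges erased, and call it $G^0_n$. The decoration $(M'',D,A,C)$ is a function of $\T$ and of the i.i.d.\ labels $g$. By Lemma~\ref{lem:real} it can be realised on $G_n^0$, as a set $N_n$ of marked edges and a labelling of the vertices.

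Call a vertex bad if it has two marked edges or violates one of the three rules of admissibility. Isolate the bad vertices and the vertices joined to them by a marked edge, and give them the label $D$. Now $N_n$ is a matching and the partition is admissible. Only $o(n)$ vertices and edges are affected in expectation, and the local limit is unchanged.

Define $G_n$ on the vertex set $V(G^0_n)\times\{1,\dots,2n\}$, calling the second coordinate the level. For each edge $uv$ of $G^0_n$ and each $1\le j<2n$, join $(u,j)$ to $(v,j+1)$ and $(v,j)$ to $(u,j+1)$ if
\[
\text{$uv\in N_n$ and $j$ is odd,}\qquad\text{or}\qquad\text{$uv\notin N_n$ and $j$ is even.}
\]
The lifts of the edges of $N_n$ form a matching $\hat N_n$, and the lifted partition is admissible for it.

The graph $G_n$ is simple and bipartite. At every level except the first and the last, the projection is a bijection from the edges at $(v,j)$ to the edges at $v$. Hence $G_n$, with $\hat N_n$ and its partition, converges locally to $(\T,M'',D,A,C)$. Its degrees are uniformly integrable and its mean degree tends to $m$ in probability.

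\emph{Every maximum matching of $G_n$ agrees with $\hat N_n$ on $C$.} Indeed, any matching leaves at least $|D|-|A|$ vertices of $D$ unmatched, and $\hat N_n$ leaves exactly $|D|-|A|$ vertices unmatched in all. So a maximum matching pairs all of $A$ with vertices of $D$, and matches $C$ perfectly to itself. A vertex of $C$ at level $1$ has only one edge, which belongs to $\hat N_n$. This forces the matching of $C$ on levels $1$ and $2$. The vertices of $C$ at level $3$ then have only their $\hat N_n$-edge left, and we continue by induction.

Now give $G_n$ independent weights of law $\omega$. Let $M$ be any subsequential limit of $M_{\mathrm{opt}}(G_n)$, taken jointly with the other decorations. It has maximum size by Lemma~\ref{lem:aug}, and it equals $M''$ on $C$. By Proposition~\ref{prop:flex}, it differs from $\Mopt$ with positive probability. By Theorem~\ref{th:tree}, it is not optimal, so $W(M)<W(\Mopt)$. Thus \eqref{eq:conv} fails, and uniform integrability gives~\eqref{eq:gap}. This completes the proof of Theorem~\ref{th:criterion}.\qed

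\section{Discussion and related problems}\label{sec:discussion}

\paragraph{Mandatory and blocking edges.}
Conjectures 2 and 3 of~\cite{ELMP2} describe, for any sequence $G_n\to\T$, the edges that belong to all maximum matchings and those that belong to none. For the $3$-regular tree they predict that both sets have vanishing density. In that case $M''$ is perfect and $C$ is the whole tree. So in the graphs of Section~\ref{sec:counter}, asymptotically one third of the edges belong to all maximum matchings and two thirds belong to none. These two conjectures therefore fail for arbitrary sequences. We do not settle their Conjecture 1, which concerns Erdős--Rényi graphs only.

\paragraph{The exceptional degree laws.}
The examples excluded in \cite[Remark 1]{ELMP2}, such as the geometric laws $\hat\pi$, have $F$ constant. Apart from the line, Corollary~\ref{cor:const} shows that their optimal matching does not depend on the weights at all. By Theorem~\ref{th:criterion}, it is the limit of the optimal matchings of every sequence $G_n\to\T$.

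\paragraph{Rates.}
Our proofs give no rate of convergence. In particular, we do not extend the exponential correlation decay of \cite[Theorem 1.4]{ELMP2} beyond the subcritical regime. Theorem~\ref{th:criterion} shows that, when (ii) fails, no decay estimate can hold uniformly over boundary conditions. It would be interesting to determine the typical decay in $G(n,c/n)$ for $c\ge e$.

\begin{thebibliography}{99}

\bibitem{Ald} D.~Aldous, The $\zeta(2)$ limit in the random assignment problem, \emph{Random Structures Algorithms} 18 (2001), 381--418.

\bibitem{AL} D.~Aldous and R.~Lyons, Processes on unimodular random networks, \emph{Electron. J. Probab.} 12 (2007), 1454--1508.

\bibitem{BBCZ} M.~Bayati, C.~Borgs, J.~Chayes and R.~Zecchina, Belief propagation for weighted $b$-matchings on arbitrary graphs and its relation to linear programs with integer solutions, \emph{SIAM J. Discrete Math.} 25 (2011), 989--1011.

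\bibitem{BLS} C.~Bordenave, M.~Lelarge and J.~Salez, Matchings on infinite graphs, \emph{Probab. Theory Related Fields} 157 (2013), 183--208.

\bibitem{CI} I.~Chifan and A.~Ioana, Ergodic subequivalence relations induced by a Bernoulli action, \emph{Geom. Funct. Anal.} 20 (2010), 53--67.

\bibitem{ELMP1} N.~Enriquez, M.~Liu, L.~Ménard and V.~Perchet, Optimal unimodular matchings, arXiv:2407.03141.

\bibitem{ELMP2} N.~Enriquez, M.~Liu, L.~Ménard and V.~Perchet, Optimal matching under size priority, arXiv:2601.20502.

\bibitem{GNS} D.~Gamarnik, T.~Nowicki and G.~Swirszcz, Maximum weight independent sets and matchings in sparse random graphs. Exact results using the local weak convergence method, \emph{Random Structures Algorithms} 28 (2006), 76--106.

\bibitem{vdH} R.~van der Hofstad, \emph{Random Graphs and Complex Networks, Volume 2}, Cambridge University Press, 2024.

\bibitem{HM} A.~E.~Holroyd and J.~B.~Martin, Galton--Watson games, arXiv:1904.04150.

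\bibitem{JT} S.~Janson and A.~Thomason, Dismantling sparse random graphs, arXiv:0709.1787.

\bibitem{JLS} S.~Jing, W.-K.~Lam and A.~Sen, Central limit theorem of maximum weight matching on random graphs with prescribed degrees, arXiv:2609.39219.

\bibitem{KL} M.~Kang and M.~Liu, Uniqueness and locality of the ground state of the disordered monomer-dimer models on independently weighted unimodular Bienaymé-Galton-Watson trees, arXiv:2603.19003.

\bibitem{KS} R.~M.~Karp and M.~Sipser, Maximum matchings in sparse random graphs, in \emph{22nd Annual Symposium on Foundations of Computer Science}, IEEE, 1981, 364--375.

\bibitem{LS} W.-K.~Lam and A.~Sen, Correlation decay for maximum weight matchings on sparse graphs, arXiv:2511.18861.

\bibitem{LP} L.~Lovász and M.~D.~Plummer, \emph{Matching Theory}, North-Holland, 1986.

\bibitem{MS} J.~B.~Martin and R.~Stasiński, Minimax functions on Galton--Watson trees, arXiv:1806.07838.

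\bibitem{Was} J.~Wästlund, Replica symmetry and combinatorial optimization, arXiv:0908.1920.

\end{thebibliography}

\end{document}
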